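# A stopped random walk and a barrier: short proofs of Mourrat's theorems on the martingale central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourrat proved that the term $\|V^2-1\|_p^{p/(2p+1)}$ in the Berry–Esseen bound for martingales is optimal, even for bounded increments. We prove this in half a page, by stopping a simple random walk at its first zero in a final time window. We also give a short, self-contained proof of his companion upper bound, using one explicit supermartingale. The two proofs are independent, and neither uses any normal approximation theorem.

## 1. Introduction

Let $M_n$ be the set of square-integrable martingale difference sequences $\mathbf X=(X_1,\dots,X_n)$, each with its natural filtration $(\mathcal F_k)$. Write
$$
S=\sum_{k=1}^nX_k,\qquad s^2=\sum_{k=1}^n\mathbb E X_k^2,\qquad V^2=s^{-2}\sum_{k=1}^n\mathbb E[X_k^2\mid\mathcal F_{k-1}],
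$$
where we always assume $s>0$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put
$$
D=\sup_x|\mathbb P(S/s\le x)-\Phi(x)|,\qquad \Delta_p=\|V^2-1\|_p^{p/(2p+1)}.
$$
For $p=\infty$ the exponent is $1/2$, and $1/p=0$.

The main theorem of Mourrat [9] is the following optimality statement.

**Theorem A** ([9, Theorem 1.6]). *Let $p\in[1,\infty)$ and $\alpha\in(1/2,1)$. There are $\mathbf X_n\in M_n$, with increments bounded by $2$, such that*
$$
s(\mathbf X_n)\asymp\sqrt n,\qquad \Delta_p(\mathbf X_n)=O(n^{(\alpha-1)/2}),\qquad \limsup_{n\to\infty}n^{(1-\alpha)/2}D(\mathbf X_n)>0.
$$

As a step towards it, he proves an upper bound.

**Theorem B** ([9, Theorem 1.5]). *Let $p\in[1,\infty)$ and $n\ge2$. If $\mathbf X\in M_n$ has increments bounded by $\gamma$, then*
$$
D\le C_{p,\gamma}\Big[\frac{n\log n}{s^3}+\big(\|V^2-1\|_p^p+s^{-2p}\big)^{1/(2p+1)}\Big].
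$$

### Previous work

The term $\Delta_p$ goes back to Heyde and Brown [8] and Haeusler [6]. Bolthausen [1] sketched a proof of its optimality for $p=1$, and Mourrat extended that strategy to all finite $p$. His example changes the conditional variance in two moving intervals. Its quadratic variation is estimated by a bootstrap through Theorem B. The lower bound on $D$ then follows by contradiction from a smoothed Lindeberg expansion.

Su and Sun [10] recently obtained lower bounds of order $\Delta_p$ in every dimension, at all scales and for $1\le p\le\infty$. They describe their examples as developments of the scalar arguments of Bolthausen, Joos and Mourrat. Our comparison with [10] rests on its stated results and on this description.

Mourrat deduces Theorem B from Bolthausen's theorem for $V^2=1$, by padding the martingale and applying Burkholder's inequality. Fan [3, Corollary 2.2] removed the term $n\log n/s^3$. His argument rests on the bound $D\le C(\Delta_\infty+\varepsilon|\log\varepsilon|)$ for $\varepsilon=\gamma/s\le1/2$, which is due to Grama for bounded increments (see [3, 5]). The proof of that bound in [3] uses smoothing lemmas, a three-term Lindeberg decomposition, a time change and a self-bounding inequality for $D$.

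### What is new

We prove the following two statements.

**Theorem 1.** *Let $m,n$ be integers with $1\le m\le n/4$, and put $\theta=\sqrt{m/n}$. There is $\mathbf X\in M_n$, with increments in $\{-1,0,1\}$, such that*
$$
n/2\le s^2\le n,\qquad D\ge\theta/3,\qquad \Delta_p\le3\theta\quad\text{for all }p\in[1,\infty].
$$

**Theorem 2.** *There is an absolute constant $C$ with the following property. If $\mathbf X\in M_n$ has increments bounded by $\gamma$, and $\varepsilon=\gamma/s$, then*
$$
D\le C\big(\Delta_p+\varepsilon\log(2+1/\varepsilon)\big)\quad\text{for all }p\in[1,\infty].
$$

*Theorem 1 implies Theorem A.* Take $m=\lfloor n^\alpha\rfloor$. For the finitely many $n$ with $m>n/4$, use independent signs. This works for every $\alpha\in(0,1)$, uses one sequence for all $p\in[1,\infty]$, and gives $\liminf$ in place of $\limsup$.

*Theorem 2 implies Theorem B, in Fan's stronger form.* If $\varepsilon\le1$, then $\varepsilon\log(2+1/\varepsilon)\le C_p\varepsilon^{2p/(2p+1)}$. If $\varepsilon>1$, then $D\le1\le\varepsilon^{2p/(2p+1)}$.

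The contribution is the two proofs, not the rates. Theorem 1 needs only the reflection principle and bounds on central binomial coefficients. In particular, the optimality statement no longer depends on any upper bound. Theorem 2 needs only Taylor's formula and Markov's inequality. Both proofs give constants independent of $p$.

Two ideas are borrowed. Bounding $D$ from below by creating an atom is used by Dedecker, Merlevède and Rio [2, Section 3], in a different example with $V^2=1$ and unbounded increments. Running the heat equation along the remaining conditional variance is the form of Lindeberg's method used in [1, 5]. We combine the latter with the classical device of replacing a solution by a supersolution.

## 2. Proof of Theorem 1

Let $(W_k)$ be a simple symmetric random walk started at $0$, and let $u_j=\mathbb P(W_{2j}=0)=\binom{2j}{j}4^{-j}$. We use three textbook facts (cf. [4, Chapter III]), whose proofs are recalled at the end of this section:
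$$
\mathbb P(W_1\ne0,\dots,W_{2j}\ne0)=u_j,\qquad \sum_{j=0}^{m-1}u_j=2m\,u_m,\qquad \frac1{2\sqrt j}\le u_j\le\frac1{\sqrt{2j}}\quad(j\ge1).\tag{1}
$$

**The example.** Let $H$ be the event that $W$ has a zero in the window $J=\{n-2m+1,\dots,n\}$. Let $T$ be the first such zero, with $T=n$ if there is none. Put
$$
X_k=(W_k-W_{k-1})\mathbf 1_{\{k\le T\}},\qquad 1\le k\le n.
$$
The event $\{k\le T\}$ is determined by $X_1,\dots,X_{k-1}$. Hence $\mathbf X\in M_n$ and $\mathbb E[X_k^2\mid\mathcal F_{k-1}]=\mathbf 1_{\{k\le T\}}$. Therefore
$$
S=W_T,\qquad s^2=\mathbb ET\in[n/2,n],\qquad V^2=T/\mathbb ET.
$$

**The distance to the Gaussian.** Put $N=\lfloor n/2\rfloor$. The even times in $J$ are $2(N-j)$ for $0\le j<m$, and they lie in $(n/2,n]$. Decomposing $H$ according to the last zero in $J$ gives
$$
q:=\mathbb P(H)=\sum_{j=0}^{m-1}u_{N-j}\,u_j.
$$
By (1), each $u_{N-j}$ lies between $1/\sqrt{2n}$ and $\sqrt{2/n}$, and $\sum_{j<m}u_j$ lies between $\sqrt m$ and $\sqrt{2m}$. Thus
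$$
\theta/\sqrt2\le q\le2\theta.\tag{2}
$$
Since $\{S=0\}=H$, the distribution function of $S/s$ jumps by $q$ at $0$. As $\Phi$ is continuous, $D\ge q/2\ge\theta/3$.

**The quadratic variation.** We have $|T-n|\le2m\mathbf 1_H$. Hence
$$
\|V^2-1\|_p=\frac{\|T-\mathbb ET\|_p}{s^2}\le\frac{2\|T-n\|_p}{n/2}\le8\theta^2q^{1/p}\le2(2\theta)^{2+1/p}.\tag{3}
$$
Raising this to the power $1/(2+1/p)\le1/2$ gives $\Delta_p\le2\sqrt2\,\theta\le3\theta$. ∎

The example explains the exponent. An atom of mass about $\theta$ costs a relative change of about $\theta^2$ in the quadratic variation, on an event of probability about $\theta$.

*Proof of (1).* Let $j\ge1$. To have no zero up to time $2j$, the walk must, after its first step, avoid a level at distance one for $2j-1$ steps. By reflection, this has probability
$$
1-\mathbb P(W_{2j-1}\ge1)-\mathbb P(W_{2j-1}>1)=\mathbb P(W_{2j-1}=1)=u_j.
$$
The other two facts follow from the recursion $(2j+2)u_{j+1}=(2j+1)u_j$, valid for $j\ge0$. It makes the sum telescope. It also shows that $ju_j^2$ increases from $1/4$ at $j=1$, and that $(2j+1)u_j^2$ decreases from $1$ at $j=0$. ∎

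This completes the proof of Theorem A.

## 3. Proof of Theorem 2

Fix $\varepsilon,\kappa>0$. For a function $U(x,r)$, write $LU=U_r-\frac12U_{xx}$. The variable $r$ will be the conditional variance that remains to be spent.

### A supermartingale criterion

**Lemma 3.** *Let $U$ be smooth on $\mathbb R\times(0,\infty)$, and suppose that*
$$
LU(y,r)\ge\varepsilon\,|U_{xxx}(y',r)|\qquad\text{whenever } r\ge\kappa^2\text{ and }|y-y'|\le2\varepsilon.\tag{4}
$$
*If $\xi$ has mean zero and variance $v$, $|\xi|\le\varepsilon$, and $r-v\ge\kappa^2$, then*
$$
\mathbb E\,U(x+\xi,r-v)\le U(x,r).
$$

*Proof.* It suffices to show that $f(t)=\mathbb E\,U(x+t\xi,r-t^2v)$ is nonincreasing on $[0,1]$. Fix $t$, and suppress the second argument $r-t^2v$. Let $b=\max_{|y-x|\le\varepsilon}|U_{xxx}(y)|$. Taylor's formula and $\mathbb E\xi=0$ give
$$
\mathbb E[\xi\,U_x(x+t\xi)]\le tv\,\big(U_{xx}(x)+\varepsilon b\big).
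$$
By (4),
$$
2U_r(x+t\xi)\ge U_{xx}(x+t\xi)+2\varepsilon b\ge U_{xx}(x)+\varepsilon b.
$$
Hence $f'(t)=\mathbb E[\xi\,U_x(x+t\xi)]-2tv\,\mathbb E\,U_r(x+t\xi)\le0$. ∎

### The barrier

Put $z=x/\sqrt r$, $\psi(z)=1/(1+z^2)$ and $B=1/\varphi(4)$. For a constant $K$ to be chosen, define
$$
U(x,r)=\Phi(z)+\frac{3\kappa}{\sqrt r}\,\varphi(z)+\frac{K\varepsilon}{\sqrt r}\Big(\psi(z)+B\varphi(z)\log\frac r{\kappa^2}\Big).
$$
The first term is the Gaussian answer. The second lifts it above the indicator of $\{x\ge0\}$ when $r$ is about $\kappa^2$. The third provides the slack required by (4).

**Lemma 4.** *There is an absolute constant $K\ge3$ such that, whenever $\kappa\ge K\varepsilon$, the function $U$ satisfies (4) and has the following properties:*

- (a) *$U\ge0$ if $r\ge\kappa^2$;*
- (b) *$U\ge1$ if $x\ge0$ and $\kappa^2\le r\le3\kappa^2$;*
- (c) *$U(x,1+2\kappa^2)\le\Phi(x)+5\kappa+KB\varepsilon\log(2+\kappa^{-2})$ for all $x$.*

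*Proof.* For a smooth function $g$, differentiation gives
$$
L\big(r^{-1/2}g(z)\big)=-\tfrac12r^{-3/2}(g+zg'+g'').
$$
This vanishes for $g=\varphi$, and $L(\Phi(z))=0$ as well. Since $z\psi'=-2\psi+2\psi^2$ and $\psi''=6\psi^2-8\psi^3$, we obtain
$$
LU=K\varepsilon r^{-3/2}\Big(\tfrac12\psi-4\psi^2(1-\psi)+B\varphi\Big)\ge\tfrac14K\varepsilon r^{-3/2}\psi(z).\tag{5}
$$
The inequality holds because $4\psi^2\le\psi/4$ for $|z|\ge4$, while $4\psi^2(1-\psi)\le1\le B\varphi$ for $|z|\le4$.

Next, suppose $K\varepsilon\le\kappa\le\sqrt r$. The three numbers
$$
\frac\kappa{\sqrt r},\qquad\frac{K\varepsilon}{\sqrt r},\qquad\frac{K\varepsilon}{\sqrt r}\log\frac r{\kappa^2}
$$
then lie in $[0,1]$, the last because $2\log w\le w$ for $w=\sqrt r/\kappa$. Consequently
$$
|U_{xxx}|\le r^{-3/2}\big(|\varphi''|+(3+B)|\varphi'''|+|\psi'''|\big)\le C_0\,r^{-3/2}\psi(z).\tag{6}
$$
Here $C_0$ is an absolute constant that does not depend on $K$. It exists because the three derivatives are continuous and $O(z^{-2})$ at infinity.

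Choose $K=\max(3,8C_0)$. Moving $x$ by at most $2\varepsilon$ moves $z$ by at most $2/3$. Since $|(\log\psi)'|\le1$, this changes $\psi(z)$ by a factor of at most $e^{2/3}<2$. So (5) and (6) imply (4).

Property (a) holds term by term. For (b), note that $3\kappa/\sqrt r\ge\sqrt3$, and that for $z\ge0$,
$$
1-\Phi(z)=\int_0^\infty\varphi(z+t)\,dt\le\varphi(z)\int_0^\infty e^{-t^2/2}\,dt\le\sqrt3\,\varphi(z).
$$
For (c), let $r=1+2\kappa^2$. Then $|\Phi(z)-\Phi(x)|\le(\sqrt r-1)|z|\varphi(z)\le\kappa$. The other terms of $U$ sum to at most $3\kappa+K\varepsilon+KB\varepsilon\log(2+\kappa^{-2})$, and $K\varepsilon\le\kappa$. ∎

### Conclusion

Take $\varepsilon=\gamma/s$ and $\kappa=K\varepsilon+\Delta_p$, and let $G=\{|V^2-1|\le\kappa^2\}$. For $p<\infty$, Markov's inequality gives
$$
\mathbb P(G^c)\le\Delta_p^{2p+1}/\kappa^{2p}\le\kappa.
$$
For $p=\infty$ we have $\mathbb P(G^c)=0$. Define
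$$
Y_k=\frac1s\sum_{i\le k}X_i,\qquad A_k=\frac1{s^2}\sum_{i\le k}\mathbb E[X_i^2\mid\mathcal F_{i-1}],\qquad\tau=\max\{0\le k\le n:A_k\le1+\kappa^2\}.
$$
The event $\{k\le\tau\}=\{A_k\le1+\kappa^2\}$ belongs to $\mathcal F_{k-1}$. On this event we apply Lemma 3 to the conditional law of $X_k/s$ given $\mathcal F_{k-1}$. Together with (a), this shows that for each $x$,
$$
Z_k=U\big(x+Y_{k\wedge\tau},\;1+2\kappa^2-A_{k\wedge\tau}\big)
$$
is a nonnegative supermartingale.

On $G$ we have $\tau=n$ and $1+2\kappa^2-A_n\in[\kappa^2,3\kappa^2]$. By (b), $Z_n\ge1$ on $G\cap\{-Y_n\le x\}$. Hence, by (c),
$$
\mathbb P(-Y_n\le x)\le\mathbb P(G^c)+Z_0\le\Phi(x)+\eta,\qquad\eta:=6\kappa+KB\varepsilon\log(2+\kappa^{-2}).
$$
Applied to $-\mathbf X$, this gives $\mathbb P(Y_n\le x)\le\Phi(x)+\eta$. Applied at $-x$, it gives
$$
\mathbb P(Y_n\le x)\ge1-\mathbb P(-Y_n\le-x)\ge\Phi(x)-\eta.
$$
So $D\le\eta$. Since $\kappa\ge\varepsilon$, we have $\log(2+\kappa^{-2})\le2\log(2+1/\varepsilon)$, and Theorem 2 follows. ∎

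## 4. A variant with nondegenerate increments

Mourrat's example has conditional variances in $[1/2,3/2]$. Theorem A does not assert this, but a small change to our example recovers it. Instead of stopping the walk, we stretch its positive excursions. The result is a rescaled form of the skew random walk of Harrison and Shepp [7].

**Proposition 5.** *For $m,n,\theta$ as in Theorem 1, there is $\mathbf X\in M_n$ with $1\le|X_k|\le6/5$ for all $k$, such that $D\ge\theta/32$ and $\Delta_p\le3\theta$ for all $p\in[1,\infty]$.*

*Proof.* Put $\rho=6/5$, and follow $W$ up to time $T$. After time $T$, take fair steps $\pm\rho$ from positive positions and fair steps $\pm1$ from negative positions. From $0$, step to $\rho$ with probability $1/(1+\rho)$ and to $-1$ otherwise. All steps are conditionally centered, so $\mathbf X\in M_n$.

We have $s^2\ge n$, and the sum of the conditional variances differs from $n$ by at most $2m\mathbf 1_H$. So (3) holds with this sum in place of $T$, and $\Delta_p\le3\theta$.

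After time $T$, the walk cannot change sign without visiting $0$. The lengths of its positive and negative excursions have the same law. Decomposing according to the last zero therefore gives $\mathbb P(H,\,S<0)=\rho\,\mathbb P(H,\,S>0)$. On $H^c$, the sum $S=W_n$ is symmetric and nonzero. Hence
$$
\mathbb P(S>0)\le\frac{1-q}2+\frac q{1+\rho}=\frac12-\frac q{22}.
$$
By (2), $D\ge q/22\ge\theta/32$. ∎
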